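# Calculational Design of the Strongest Polynomial Hyperinvariants

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the hypercollecting semantics of affine programs has a numerical abstraction that relates arbitrarily many executions and whose best value can be computed.

In part I, we define affine programs with observable and hidden choices. We abstract their hypercollecting semantics by the polynomial relations, of all arities and degrees, that hold between executions with the same observation.

In part II, we prove a factorization theorem for products of finite sets of matrices. Up to Zariski closure, every such product is covered by a product of boundedly many explicit algebraic sets, with no loss of precision for this abstraction.

In part III, we derive an algorithm that computes one polynomial hyperinvariant implying all the others. We obtain a sound and complete hyperlogic with decidable premises, although the exact semantics is undecidable. We also obtain an exact cardinality analysis, which decides whether a program has boundedly many outputs per observation. For such programs, positive polynomial hyperproperties with any quantifier alternation are decidable.

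## 1 Introduction

Hyperproperties are properties of sets of executions [6]. Cousot and Wang [8] derive sound and complete hyperlogics from a transformer $\mathsf{Post}$ on such properties, and observe that the resulting proofs have to describe the program semantics exactly. Their remedy is to abstract hyperproperties, in particular by order ideals, frontiers, and chain limits. This simplifies the proof rules, but provides neither finite assertions nor an algorithm. The static analyses of [1, 19] do provide algorithms, but their results are approximate.

For execution properties, precision and computability can be reconciled. Reachability in affine programs is undecidable, yet their strongest affine invariants [17] and strongest polynomial invariants [15] are computable. We prove the corresponding result for hyperproperties (theorem 4.3).

> Consider all assertions $\forall\sigma_1,\dots,\sigma_k\in P\,.\,F(\sigma_1,\dots,\sigma_k)=0$, for all $k$ and all polynomials $F$, that hold of every set $P$ of states that an affine program reaches with one observation. Finitely many of them imply all the others, and they can be computed.

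For a fixed $k$, self-composition [3] reduces the problem to [15]. By the Noetherianity of symmetric ideals [7, 14], some finite $k$ suffices. The difficulty is to recognize that $k$. This is already the difficulty in deciding whether the number of outputs is bounded. That question was raised for streaming string transducers in 2011 and settled in [12], and it is a special case of ours.

In part I, we recall some algebra (sect. 2), and define the hypercollecting semantics (sect. 3) and its *polynomial abstraction* (sect. 4).

In part II, we introduce *simple products* of sets of matrices and state the factorization theorem (sect. 5). Its proof uses nonstandard words (sect. 6), a local analysis of their gaps (sect. 7), and an extremal argument on ranks (sect. 8).

In part III, we calculate the analyzer (sect. 9) and derive a proof rule (sect. 10), the cardinality analysis (sect. 11), and the treatment of quantifier alternation (sect. 12). Sect. 13 shows that several natural extensions are impossible.

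Earlier work is discussed in sect. 14, and sect. 15 concludes. The symbol Ⓐ marks statements proved in the appendix.

---

## PART I: HYPERCOLLECTING SEMANTICS AND ITS POLYNOMIAL ABSTRACTION

## 2 Elements of Algebraic Geometry and Linear Algebra

### 2.1 Closed Sets and Definable Families

We work over $\mathbb C$, or over an algebraically closed extension when one is named. *Closed* means Zariski closed. We write $\operatorname{cl}X$ for the closure and $X^{\times k}$ for the Cartesian power, so that $\operatorname{cl}(X^{\times k})=(\operatorname{cl}X)^{\times k}$. The *degree* of a closed set is the sum of the degrees of its irreducible components.

These fields have effective quantifier elimination. First-order definable sets are therefore constructible and their closures are computable. Over $\mathbb C$, the Zariski and Euclidean closures of a constructible set agree. We use three further published results.

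**Proposition 2.1 (Closure of a monoid [15]).** *Given finitely many rational square matrices, one can compute rational equations for the closure of the monoid that they generate.*

**Proposition 2.2 (Degrees [13]).** *The zero set of $j$ polynomials of degree at most $\Delta\geq1$ has degree at most $\Delta^j$. A closed set of degree at most $\delta$ is the zero set of the polynomials of degree at most $\delta$ that vanish on it.*

**Proposition 2.3 (Compactness of Chow varieties [4, 5]).** *Every sequence of irreducible subvarieties of $\mathbb P^N(\mathbb C)$ of degree at most $\delta$ has a subsequence converging, in the Hausdorff metric, to a closed set of degree at most $\delta$.*

A *definable family* $\{Z_t\}$ is given by two first-order formulas with rational coefficients. One defines the legal parameters $t$, and the other defines the relation $x\in Z_t$.

**Lemma 2.4 (Degree bound) Ⓐ.** *For a definable family, one can compute $\delta\geq1$ such that every $\operatorname{cl}Z_t$, over any of our fields, has degree at most $\delta$. Hence $x\in\operatorname{cl}Z_t$ is a first-order property of $(t,x)$.*

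### 2.2 Matrices

Matrices act on row vectors. The matrix $\Lambda^r x$ of $r\times r$ minors of $x$ satisfies $\Lambda^r(xy)=\Lambda^rx\,\Lambda^ry$. It is nonzero if and only if $\operatorname{rk}x\geq r$, and it has rank one when $\operatorname{rk}x=r$. The Frobenius rank inequality gives

$$\operatorname{rk}(xy)=\operatorname{rk}y=\operatorname{rk}(yz)\ \Longrightarrow\ \operatorname{rk}(xyz)=\operatorname{rk}y. \tag{1}$$

For an idempotent $e$, the set $H_e\triangleq\{x\mid x=exe\wedge\operatorname{rk}x=\operatorname{rk}e\}$ is a group isomorphic to $\mathrm{GL}_{\operatorname{rk}e}$. A *group matrix* is an $x$ with $\operatorname{rk}x^2=\operatorname{rk}x$. It belongs to exactly one $H_e$. We call $e$ its *unit* and write $x^{-1}$ for its inverse in $H_e$.

**Lemma 2.5 Ⓐ.** *(a) A closed semigroup containing a group matrix contains its unit and its inverse.*

*(b) If $e$ is idempotent and $\operatorname{rk}e=\operatorname{rk}g=\operatorname{rk}(ege)$, then $g=g(ege)^{-1}g$.*

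## 3 Hypercollecting Semantics of Affine Programs

### 3.1 Syntax

An *affine program* $\mathtt S$ has locations $1,\dots,L$, variables $x_1,\dots,x_n$, a finite set $A$ of observable events, and finitely many edges $(\ell,o,f,\ell')$. Here $f$ is an affine map with rational coefficients and $o\in A\cup\{\varepsilon\}$. An edge labelled $\varepsilon$ is *silent*.

As in [15, 17], tests are abstracted by nondeterministic choices. A public test emits its outcome as an event, and a secret test is silent. An integer input is a loop of increments and decrements, which is observable for a public input and silent for a secret one.

### 3.2 The Transformers post and Post

States belong to $\Sigma\triangleq\{1,\dots,L\}\times\mathbb C^n\subseteq\mathbb C^{n+1}$. For $w\in A^*$, let $\mathsf{post}_w(P)$ be the set of states reached from $P\subseteq\Sigma$ along paths whose events spell $w$. The hypercollecting semantics is

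$$\mathsf{Post}(\mathcal P)\triangleq\{\mathsf{post}_w(P)\mid P\in\mathcal P\wedge w\in A^*\}. \tag{2}$$

This is an instance of the elementwise transformer of [8]. Store $w$ in the state as a public input consumed by the labelled edges, require all initial states to share it, and collect the states in which it is exhausted. Executions from rational states remain rational, so complex values only add generality to preconditions.

**Example 3.1.** In the program

```
x = [-oo,oo]; y = 1;
while (*) if (*) { emit a; x = x+y } else { emit b; y = x+y }
```

the final states with observation $w$ are infinitely many points of a line that depends on $w$. ∎

## 4 Polynomial Abstraction

### 4.1 Definition of the Polynomial Abstraction

For a class $\mathcal P$ of subsets of $\mathbb C^N$ and $k\geq1$, define

$$\pi_k(\mathcal P)\triangleq\operatorname{cl}\bigcup_{P\in\mathcal P}P^{\times k},\qquad \alpha(\mathcal P)\triangleq\{P\mid\forall k\geq1\,.\,P^{\times k}\subseteq\pi_k(\mathcal P)\}. \tag{3}$$

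We have $\pi_k\circ\alpha=\pi_k$. So $\alpha$ is an upper closure operator, and two classes have the same abstraction exactly when all their $\pi_k$ agree. A set belongs to $\alpha(\mathcal P)$ if and only if its finite subsets do. In particular, $\alpha(\mathcal P)$ is a chain limit order ideal in the sense of [8].

A *polynomial hyperproperty* of arity $k$ is a class $[W]\triangleq\{P\mid P^{\times k}\subseteq W\}$, where $W$ is closed and given by rational equations. By (3),

$$\mathcal P\subseteq[W]\iff\alpha(\mathcal P)\subseteq[W]. \tag{4}$$

For example, noninterference, which says that any two final states agree on the public variables, is polynomial of arity 2.

**Example 4.1.** The two assignments in the loop of example 3.1 generate a dense submonoid of $\mathrm{SL}_2$. So the lines that occur are dense among all lines. The final states satisfy no nontrivial relation of arity 1 or 2, and their abstraction is collinearity, of arity 3. The same construction with $n$ variables has its first relation at arity $n+1$. Finding nothing new at several consecutive arities is therefore no evidence of convergence. ∎

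### 4.2 Frontier Representation

Polynomial hyperproperties and definable families can be converted into each other.

**Lemma 4.2 Ⓐ.** *(a) For a polynomial hyperproperty $\mathcal P$, one can compute a definable family $\mathcal D_{\mathcal P}\subseteq\mathcal P$ such that every member of $\mathcal P$ is contained in a member of $\mathcal D_{\mathcal P}$.*

*(b) Let $\mathcal D$ be a definable family in $\mathbb C^N$ with degree bound $\delta$, and let $k=\binom{N+\delta}{N}$. Then $\alpha(\mathcal D)=[\pi_k(\mathcal D)]$, which is computable.*

Our main result is proved in sect. 9.

**Theorem 4.3 (Strongest polynomial hyperinvariant).** *Given an affine program and a polynomial hyperproperty $\mathcal P\subseteq\wp(\Sigma)$, one can compute a definable family $\mathcal D$ and a polynomial hyperproperty $[W]$ such that*

$$\alpha(\mathsf{Post}(\mathcal P))=\alpha(\mathcal D)=[W].$$

---

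## PART II: PRODUCTS OF SETS OF MATRICES

## 5 Coherent Sets and Simple Products

### 5.1 Coherent Sets

Fix a finite alphabet $B$ and, for each $\beta\in B$, a nonempty finite set $M_\beta$ of rational $d\times d$ matrices. With the elementwise product of sets, let

$$M_{\beta_1\cdots\beta_j}\triangleq M_{\beta_1}\cdots M_{\beta_j},\qquad M_\varepsilon\triangleq\{1\},\qquad\mathcal M\triangleq\{M_w\mid w\in B^*\},\qquad V_k\triangleq\pi_k(\mathcal M).$$

View $k$-tuples of matrices as block diagonal matrices. Then $V_k$ is the closure of the monoid generated by the finite sets $M_\beta^{\times k}$. It is a closed monoid, computable by proposition 2.1.

A set $X$ of matrices, over any of our fields, is *coherent* if $X^{\times k}\subseteq V_k$ for all $k$. Over $\mathbb C$, this means $X\in\alpha(\mathcal M)$. Selecting, permuting, or repeating components sends each $V_k$ into the corresponding $V_j$. So $\{x_1,\dots,x_k\}$ is coherent if and only if $(x_1,\dots,x_k)\in V_k$.

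**Lemma 5.1.** *Subsets and products of coherent sets are coherent. If $X$ is a coherent set of group matrices, then the set of their units and the set of their inverses are both coherent.*

*Proof.* Each $V_k$ is a closed monoid, to which lemma 2.5(a) applies. □

### 5.2 Simple Products

For a nonempty finite coherent set $E$ of idempotents, define

$$Y(E)\triangleq\{x\mid E\cup\{x\}\text{ is coherent}\ \wedge\ \exists e,f\in E\,.\,x=exf\}. \tag{5}$$

This definition only involves $V_{|E|+1}$. Nevertheless, $Y(E)$ satisfies the relations of every arity.

**Lemma 5.2 (Amalgamation).** *$Y(E)$ is coherent.*

*Proof.* Let $x_1,\dots,x_j\in Y(E)$. The product $(E\cup\{x_1\})\cdots(E\cup\{x_j\})$ is coherent. If $x_i=ex_if$, then choosing $e$ in the factors before the $i$-th and $f$ in those after it shows that the product contains $x_i$. □

**Lemma 5.3 (Two loops).** *If a coherent set $X$ contains group matrices $\lambda,\mu$ with units $e,f$, then $eXf\subseteq Y(\{e,f\})\,\{\mu\}$.*

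*Proof.* For $x\in X$, the coherent set $\{e,f\}\{\lambda,\mu,x\}\{\lambda^{-1},\mu^{-1}\}$ contains $e$, $f$, and $y\triangleq ex\mu^{-1}$. Moreover, $y=eyf$ and $exf=y\mu$. □

A *simple product of size $q$* is a product of $q$ factors. Each factor is either a nonempty coherent set with at most $q$ elements, or a set $Y(E)$ with $|E|\leq q$. Simple products are coherent, and their size can be increased by inserting factors $\{1\}$. Those of size $q$ form a definable family $\mathcal Z_q$, computable from $V_q$ and $V_{q+1}$.

**Example 5.4.** Take $M_\beta=\{2E_{11},E_{12},3E_{22}\}$, where the $E_{ij}$ are the $2\times2$ matrix units. Then $M_{\beta^j}$ contains $2^jE_{11}$, $3^jE_{22}$, and $2^i3^{j-1-i}E_{12}$ for each switching time $i<j$. Passing to the closure, $Y(\{E_{11},E_{22}\})$ contains the line $\mathbb CE_{12}$, which covers all switching times at once. ∎

**Theorem 5.5 (Factorization).** *There exists $q$ such that, for every $w\in B^*$, some simple product $Z$ of size $q$ satisfies $M_w\subseteq\operatorname{cl}Z$.*

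The ranks of different products in $M_w$ drop at different places of $w$, so no common decomposition of $w$ is apparent. We will find one by following a generic product along a nonstandard word.

## 6 Nonstandard Words

### 6.1 Positions and Threads

Fix words $w_j\in B^*$, $j\in\mathbb N$, and a nonprincipal ultrafilter on $\mathbb N$. A *thread* of a word chooses a matrix in $M_\beta$ at each occurrence of a letter $\beta$. Taking ultraproducts gives

- an algebraically closed extension $\Omega$ of $\mathbb C$;
- a linear order of *positions*, from the sets $\{0,\dots,|w_j|\}$, with first element $0$ and last element $\nu$;
- a set $T$ of threads.

For $\theta\in T$ and positions $a\leq b$, let $\theta[a,b]$ be the product of the matrices of $\theta$ between $a$ and $b$. It is a matrix over $\Omega$. Let $M[a,b]\triangleq\{\theta[a,b]\mid\theta\in T\}$.

By Łoś's theorem, $M[a,b]$ is coherent, $M[a,p]M[p,b]=M[a,b]$ for $a\leq p\leq b$, and $M[a,a+1]$ is one of the $M_\beta$. A set of positions is *internal* if it is an ultraproduct of sets. Nonempty internal sets have least and greatest elements.

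### 6.2 The Generic Thread

Fix any ultrafilter $U$ on $T$, and let $\Omega'\triangleq\Omega^T/U$, an extension of $\Omega$. Let $m[a,b]$ be the matrix over $\Omega'$ represented by $(\theta[a,b])_{\theta\in T}$. Then $m[a,p]\,m[p,b]=m[a,b]$.

A matrix over $\Omega'$ is *admissible* if it has a representative whose values form a coherent set. It is *simple* if it has a representative whose values lie in one simple product over $\Omega$, all of whose sets $E$ have at most two elements. In both definitions, it suffices to consider $U$-almost all values.

Both classes are closed under products and contain the monoid $\Gamma\triangleq V_1(\Omega)$. Every $m[a,b]$ is admissible. Our aim is to prove that it is simple.

**Lemma 6.1 (Sampling).** *Let $F$ be a polynomial over $\Omega'$. Its zeros over $\Omega$ are the common zeros of finitely many polynomials over $\Omega$. If $x$ is represented by $(x_\theta)$ and $F(x)\neq0$, then $F(x_\theta)\neq0$ for almost all $\theta$. In particular, if $x$ lies outside an $\Omega'$-linear subspace, then so do almost all $x_\theta$.*

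*Proof.* Write $F=\sum c_iF_i$, with the $F_i$ over $\Omega$ and the $c_i$ linearly independent over $\Omega$. Over $\Omega$, the zeros of $F$ are the common zeros of the $F_i$. If $F(x)\neq0$, then some $F_i(x)\neq0$, so $F_i(x_\theta)\neq0$ for almost all $\theta$. For a subspace, take a linear form that vanishes on it but not at $x$. □

**Lemma 6.2 (Groups).** *If $e\in\Gamma$ is idempotent and $x\in H_e$ is admissible, then $x$ and $x^{-1}$ are simple.*

*Proof.* We may assume that the values of $x$ form a coherent set $X\subseteq H_e$. Lemma 5.3, with any $\lambda=\mu\in X$, gives $X=eXe\subseteq Y(\{e\})\{\lambda\}$. By lemma 5.1, the same argument applies to the inverses. □

An *anchor* is a pair $(J,e)$ of an interval $J=[a,b]$ and an idempotent $e\in\Gamma$ such that $\operatorname{rk}e=\operatorname{rk}m[J]=\operatorname{rk}(e\,m[J]\,e)$.

**Lemma 6.3 (Gluing).** *Let $(J,e)$ be an anchor and $g=m[J]$. If $xge$ and $egy$ are simple, then so is $xgy$.*

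*Proof.* By lemma 2.5(b), $xgy=(xge)(ege)^{-1}(egy)$. The middle factor is simple by lemma 6.2. □

## 7 Crossing a Gap

A *gap* $c$ divides the positions into a nonempty initial segment with no greatest element and its complement. The complement is nonempty and has no least element. We write $a<c<b$ for positions on the two sides, and then say that $[a,b]$ contains $c$.

**Lemma 7.1 (Gap crossing).** *Let an interval $I$ contain a gap $c$. There are positions $a\leq a'<c<b'\leq b$ in $I$ and idempotents $e,f\in\Gamma$ such that*

1. *$([a,a'],e)$ and $([b',b],f)$ are anchors;*
2. *$\operatorname{rk}m[a,p]=\operatorname{rk}m[a,a']$ for $a'\leq p<c$, and $\operatorname{rk}m[p,b]=\operatorname{rk}m[b',b]$ for $c<p\leq b'$;*
3. *$e\,m[a,b]\,f$ is simple.*

*Proof.* We construct two group matrices in $M[a,b]$, which imitate the generic thread on the left and on the right of $c$ respectively. We then apply lemma 5.3.

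*Step 1: two ultrafilters.* Choose an ultrafilter on the positions left of $c$ that contains every segment $[a,c)$. Write $\forall^-$ for "for almost all" with respect to it.

Let $K$ be internal with $\forall^-p\,.\,p\in K$. Then $K$ meets every segment $(c,b]$. Otherwise the greatest element $p$ of $K\cap[0,b]$ would be left of $c$, and $K$ would miss $[p+1,c)$.

The sets $K\cap(c,b]$, for all such $K$ and $b$, therefore extend to an ultrafilter on the right of $c$, with quantifier $\forall^+$. Since internal sets are closed under complement,

$$(\forall^-p\,.\,p\in K)\iff(\forall^+p\,.\,p\in K)\qquad\text{for every internal }K. \tag{6}$$

The two sides now play symmetric roles.

*Step 2: the limit rank on the left.* The number $\min_{a\leq p<c}\operatorname{rk}m[a,p]$ is nondecreasing in $a$. So it has a constant value $\rho$ on some segment $[a_0,c)$ within $I$. Write $\Lambda$ for $\Lambda^\rho$. For $a_0\leq a\leq p<c$, the matrix $\Lambda m[a,p]$ is nonzero, and it has rank one when $p$ is close enough to $c$.

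From now on, consider only positions $a<c$ with $\operatorname{rk}m[a_0,a]=\rho$. Let $\xi(a)$ be a nonzero row of $\Lambda m[a_0,a]$. Let $\eta(a)$ span the column space of $\Lambda m[a,p]$ for $p$ close to $c$. This space does not depend on $p$. From $\Lambda m[a_0,a]\,\Lambda m[a,p]=\Lambda m[a_0,p]\neq0$ we get

$$\xi(a)\eta(a)\neq0,\qquad\Lambda m[a,p]\propto\eta(a)\xi(p)\ \text{ whenever }\operatorname{rk}m[a,p]=\rho, \tag{7}$$

where $\propto$ denotes equality up to a nonzero scalar. We claim that

$$\forall^-a\,.\,\forall^-p\,.\,\xi(p)\eta(a)\neq0. \tag{8}$$

Otherwise $\forall^-a\,.\,\forall^-p\,.\,\xi(p)\eta(a)=0$, and we can choose $p_1,p_2,\dots$ with $\xi(p_j)\eta(p_i)=0$ for $i<j$. By (7), this system is triangular with nonzero diagonal. It gives infinitely many independent vectors in a finite-dimensional space, which is impossible.

*Step 3: a loop imitating the left side.* Take $a$ such that $\forall^-p\,.\,\xi(p)\eta(a)\neq0$. Choose $a'\in[a,c)$ such that $g\triangleq m[a,a']$ has rank $\rho$ and $\xi(a')\eta(a)\neq0$. By (7), $\Lambda g$ belongs to none of the three subspaces

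$$\{z\mid\xi(a')z=0\},\qquad\{z\mid z\,\eta(a')=0\},\qquad\{z\mid\forall^-p\,.\,\xi(p)z=0\}.$$

By lemma 6.1, the same holds of $\Lambda g_0$ for some $g_0\in M[a,a']$ of rank $\rho$. Writing $\Lambda g_0=\eta_0\xi_0$ as a column times a row, we have

$$\xi(a')\eta_0\neq0,\qquad\xi_0\eta(a')\neq0,\qquad\forall^-p\,.\,\xi(p)\eta_0\neq0. \tag{9}$$

Define a polynomial of degree at most $2d$, and a set of positions, by

$$F_a(z)\triangleq\big(\xi_0\,(\Lambda z)\,\eta_0\big)\big(\xi_0\,(\Lambda z)\,\eta(a)\big),\qquad K_a\triangleq\{p\geq a'\mid\exists z\in M[a',p]\,.\,F_a(z)\neq0\}.$$

By (7), (9), and the choice of $a$, we have $\forall^-p\,.\,F_a(m[a',p])\neq0$. Lemma 6.1 shows both that $\forall^-p\,.\,p\in K_a$ and that $K_a$ is internal. By (6) and (8),

$$\forall^-a\,.\,\forall^+b\,.\,b\in K_a. \tag{10}$$

Suppose that $b\in K_a$, with witness $z$. Put $\lambda\triangleq g_0z\in M[a,b]$, which has rank at most $\rho$. Then $\Lambda\lambda=\eta_0\xi_1$, where $\xi_1\triangleq\xi_0\Lambda z$ satisfies $\xi_1\eta_0\neq0$ and $\xi_1\eta(a)\neq0$. With (7) and (9), this gives $\Lambda(\lambda^2)\neq0$ and $\Lambda(\lambda g\lambda)\neq0$.

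So $\lambda$ is a group matrix of rank $\rho$, and its unit $e$ is in $\Gamma$ by lemma 2.5(a). Since $\lambda g\lambda=\lambda(ege)\lambda$, the pair $([a,a'],e)$ is an anchor.

*Step 4: exchanging the quantifiers.* We claim that

$$\forall^+b\,.\,\forall^-a\,.\,b\in K_a. \tag{11}$$

Otherwise $\forall^+b\,.\,\forall^-a\,.\,b\notin K_a$. Together with (10), this lets us choose $a_1,b_1,a_2,b_2,\dots$ such that $b_i\in K_{a_i}$, and $b_i\notin K_{a_j}$ for $i<j$.

Given $N$, take $p<c$ beyond $a'_1,\dots,a'_N$. Factor a witness of $b_i\in K_{a_i}$ as $u_iv_i$, with $u_i\in M[a'_i,p]$ and $v_i\in M[p,b_i]$. Put $G_i(z)\triangleq F_{a_i}(u_iz)$. Then $G_i(v_i)\neq0$. For $i<j\leq N$, we have $G_j(v_i)=0$, because $u_jv_i\in M[a'_j,b_i]$.

So $G_1,\dots,G_N$ are linearly independent polynomials of degree at most $2d$ in $d^2$ variables. This is impossible for large $N$, which proves (11).

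*Step 5: conclusion.* Apply steps 2 and 3 with the order of positions reversed and the matrices transposed. For almost all $b>c$, we obtain a position $b'$ and a set $K'_b$, and the mirror image of (10) is $\forall^+b\,.\,\forall^-a\,.\,a\in K'_b$. If $a\in K'_b$, then $M[a,b]$ contains a group matrix $\mu$ whose unit $f$ makes $([b',b],f)$ an anchor.

By (11), we can choose $b$ and then $a$ in $I$ with both $b\in K_a$ and $a\in K'_b$. This gives property 1. Property 2 holds because the anchors have the limit ranks. Property 3 is lemma 5.3 applied to $X=M[a,b]$. □

## 8 Proof of the Factorization Theorem

### 8.1 One Generic Thread

**Proposition 8.1.** *For every ultrafilter $U$ on $T$, every $m[a,b]$ is simple.*

*Proof.* Call an interval *good* if $m[J]$ is simple for all its subintervals $J$. Intervals $[p,p]$ and $[p,p+1]$ are good. If $[a,p]$ and $[p,b]$ are good, then so is $[a,b]$. Call a gap *bad* if no good interval contains it.

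*Step 1: an interval $[a,b]$ that is not good contains a first and a last bad gap.* Consider the positions $p\leq a$ together with those $p\in[a,b]$ for which $[a,p]$ is good. They form an initial segment that omits $b$ and has no greatest element, so they define a gap. This gap is bad, since a good interval containing it would extend the segment. No earlier gap of $[a,b]$ is bad. The last bad gap is found symmetrically.

It therefore suffices to show that there are no bad gaps.

*Step 2: no interval contains exactly one bad gap.* Apply lemma 7.1 to a gap in an interval $[p,p']$. Gluing at the left and right anchors gives, respectively,

$$[p,a']\text{ good}\Rightarrow m[p,b]\,f\text{ simple},\qquad[b',p']\text{ good}\Rightarrow e\,m[a,p']\text{ simple}. \tag{12}$$

If this is the only bad gap of $[p,p']$, then $[p,a']$ and $[b',p']$ are good by step 1. So $m[p,b]f$ and $f\,m[b',p']$ are simple, and gluing shows that $m[p,p']$ is simple. The same applies to every subinterval containing the gap, and the other subintervals are good. Thus $[p,p']$ is good, a contradiction.

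*Step 3: an extremal interval.* For each $r$, let $\mathfrak A_r$ be the $\Omega'$-span of $\Lambda^r\Gamma$. It is an algebra, and it contains $\Lambda^rx$ for every admissible $x$. For an interval $J$ with $\operatorname{rk}m[J]=r$, let $R(J)\triangleq\xi\,\mathfrak A_r$, where $\xi$ is a nonzero row of $\Lambda^rm[J]$.

Suppose that there is a bad gap. Among the intervals containing one, choose $I$ with $(\operatorname{rk}m[I],\dim R(I))$ lexicographically greatest. Let $r\triangleq\operatorname{rk}m[I]$, and drop the index $r$ from $\Lambda^r$ and $\mathfrak A_r$.

If $J\subseteq I$, then $m[I]=u\,m[J]\,v$ with $v$ admissible. So $\operatorname{rk}m[J]\geq r$, and in case of equality $R(I)\subseteq R(J)$. By maximality,

$$J\subseteq I\text{ contains a bad gap}\ \Longrightarrow\ \operatorname{rk}m[J]=r\text{ and }R(J)=R(I). \tag{13}$$

*Step 4: $I$ is good.* Let $[p,p']\subseteq I$. If it contains no bad gap, then $m[p,p']$ is simple. Otherwise its first and last bad gaps $c_1,c_2$ are distinct by step 2, and some position $s$ separates them.

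Apply lemma 7.1 to $c_1$ in $[p,s]$ and keep the right anchor $([b',b],f)$. Apply it to $c_2$ in $[s,p']$ and keep the left anchor $([a,a'],e)$. Thus $b\leq s\leq a$, and by (12),

$$m[p,b]\,f\quad\text{and}\quad e\,m[a,p']\quad\text{are simple}. \tag{14}$$

Put $h\triangleq m[b',b]$ and $g\triangleq m[a,a']$. By step 2, $[p,b]$ contains a bad gap to the right of $c_1$. Some interval $[b'',b]$ with $c_1<b''\leq b'$ contains that gap. So $\operatorname{rk}h=r$, by (13) and property 2 of lemma 7.1. Symmetrically, $\operatorname{rk}g=r$.

The matrices $\Lambda h$ and $\Lambda g$ have the same row spaces as $\Lambda m[p,b]$ and $\Lambda m[p,a']$ respectively. Both of these intervals contain $c_1$. By (13),

$$R([b',b])=R(I)=R([a,a']).$$

Let $\xi_e$ be a nonzero row of $\Lambda e$. Since $\Lambda e\,\Lambda g\neq0$, the vector $\xi_e\Lambda g$ spans the row space of $\Lambda g$. Hence $R(I)\subseteq\xi_e\mathfrak A$, and so the rows of $\Lambda h$ lie in $\xi_e\mathfrak A$. Since $\Lambda h\,\Lambda f\neq0$, some $t\in\Gamma$ has $\Lambda(etf)\neq0$. Replacing $t$ by $etf$, we have $t=etf\in\Gamma$ of rank $r$.

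Now consider the admissible matrix $z\triangleq f\,m[b',a']\,e$. The matrices $m[b',a']=h\,m[b,a]\,g$, $fh$, and $ge$ all have rank $r$. Two uses of (1) give $\operatorname{rk}z=r$. A third, applied to $zt=zet$, gives $zt\in H_f$. So $zt$ is simple by lemma 6.2.

Choose a value $z_0\in\Gamma$ of $z$ with $z_0=fz_0e$ and $\operatorname{rk}z_0=r$. By (1), $tz_0\in H_e$. So $(tz_0)^{-1}\in\Gamma$ by lemma 2.5(a), and

$$z=ze=(zt)\,z_0\,(tz_0)^{-1}$$

is simple. Gluing $m[p,b]f$ to $z$ at the anchor $([b',b],f)$ shows that $m[p,a']e$ is simple. By (14), gluing at $([a,a'],e)$ then shows that $m[p,p']$ is simple.

Thus $I$ is good, although it contains a bad gap. This contradiction proves the proposition. □

### 8.2 All Threads Together

*Proof of theorem 5.5.* Suppose that the theorem fails. For each $j\geq1$, choose $w_j$ such that $M_{w_j}$ lies in the closure of no simple product of size $j$. Use these words in sect. 6, and let $X_1,\dots,X_s$ be the irreducible components of $\operatorname{cl}M[0,\nu]$ over $\Omega$.

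Each $M[0,\nu]\cap X_i$ is dense in $X_i$. By irreducibility, there is an ultrafilter $U$ on $T^{\times s}$ that contains

$$\{(\theta_1,\dots,\theta_s)\mid\forall i\,.\,\theta_i[0,\nu]\in X_i\setminus X'_i\}$$

for all proper closed subsets $X'_i\subsetneq X_i$.

Apply proposition 8.1 to $U$ and to the sets $M_\beta^{\times s}$ of block diagonal matrices, whose threads form $T^{\times s}$. Write $\flat X$ for the set of all diagonal blocks of members of $X$. The $k$-th closed monoid of this new system is $V_{ks}$, so $\flat$ sends its coherent sets to coherent sets. Moreover,

$$\flat(XX')\subseteq\flat X\;\flat X',\qquad\flat Y(E)\subseteq Y(\flat E).$$

Hence one simple product $Z$ of the original system contains all of $\theta_1[0,\nu],\dots,\theta_s[0,\nu]$, for almost all tuples of threads. By the choice of $U$, no $X_i\cap\operatorname{cl}Z$ is a proper subset of $X_i$. So $M[0,\nu]\subseteq\operatorname{cl}Z$.

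Let $q$ be the size of $Z$. By lemma 2.4, membership in $\operatorname{cl}Z$ is first-order in the parameters of $Z$. By Łoś's theorem, infinitely many $M_{w_j}$ lie in the closure of a simple product of size $q$ over $\mathbb C$. This contradicts the choice of $w_j$ for $j\geq q$. □

---

## PART III: STATIC ANALYSIS AND HYPERLOGIC

## 9 Calculational Design of the Analyzer

### 9.1 Abstraction of the Matrix Semantics

**Proposition 9.1.** *One can compute $q$ such that $\alpha(\mathcal Z_q)=\alpha(\mathcal M)$.*

*Proof.* For $q=1,2,\dots$, compute the arity $k$ given by lemma 4.2(b) for $\mathcal Z_q$, and test whether $\pi_k(\mathcal Z_q)=V_k$. If the test succeeds, then

$$\begin{aligned}
\alpha(\mathcal M)&\subseteq[V_k]&&\text{⟅def. (3) of }\alpha\text{⟆}\\
&=[\pi_k(\mathcal Z_q)]&&\text{⟅the test⟆}\\
&=\alpha(\mathcal Z_q)&&\text{⟅lemma 4.2(b)⟆}\\
&\subseteq\alpha(\mathcal M)&&\text{⟅simple products are coherent⟆.}
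\end{aligned}$$

The test succeeds at the latest for the $q$ of theorem 5.5, since $M_w\subseteq\operatorname{cl}Z$ implies $M_w^{\times k}\subseteq\operatorname{cl}(Z^{\times k})$. □

### 9.2 From Matrices to Programs

We use the matrix encoding of [15]. Let $d=L(n+1)$. Let $\iota(\ell,x)\in\mathbb C^d$ have $(1,x)$ in its $\ell$-th block and zeros elsewhere. The matrix of an edge $(\ell,o,f,\ell')$ sends $\iota(\ell,x)$ to $\iota(\ell',f(x))$ and annihilates the other blocks.

Take $B\triangleq A\cup\{\tau\}$. For $o\in A$, let $M_o$ consist of the zero matrix and the matrices of the edges labelled $o$. Let $M_\tau$ consist of the identity and the matrices of the silent edges. Write $P\cdot Z\triangleq\iota^{-1}(\iota(P)Z)$.

If erasing $\tau$ from $u\in B^*$ gives $w$, then $P\cdot M_u\subseteq\mathsf{post}_w(P)$. Conversely, every finite subset of $\mathsf{post}_w(P)$ lies in such a set $P\cdot M_u$, obtained by inserting enough letters $\tau$ everywhere in $w$. Therefore

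$$\alpha(\mathsf{Post}(\mathcal P))=\alpha(\{P\cdot Z\mid P\in\mathcal P\wedge Z\in\mathcal M\}). \tag{15}$$

**Lemma 9.2 (Commutation).** *For a class $\mathcal C$ of coherent sets, $\alpha(\{P\cdot Z\mid P\in\mathcal P\wedge Z\in\mathcal C\})$ depends only on $\alpha(\mathcal P)$ and $\alpha(\mathcal C)$.*

*Proof.* The set $\Sigma_0\triangleq\iota(\Sigma)\cup\{0\}$ is closed. It is preserved by the generating matrices, hence by $V_1$. Moreover, $\iota(\Sigma)^{\times k}$ is open and closed in $\Sigma_0^{\times k}$. With componentwise operations,

$$\begin{aligned}
&\pi_k(\{P\cdot Z\mid P\in\mathcal P\wedge Z\in\mathcal C\})\\
={}&\operatorname{cl}\,\iota^{-1}\Big(\iota\big(\textstyle\bigcup_PP^{\times k}\big)\,\big(\bigcup_ZZ^{\times k}\big)\Big)&&\text{⟅definitions⟆}\\
={}&\iota^{-1}\operatorname{cl}\Big(\iota\big(\textstyle\bigcup_PP^{\times k}\big)\,\big(\bigcup_ZZ^{\times k}\big)\Big)&&\text{⟅}\iota(\Sigma)^{\times k}\text{ open and closed⟆}\\
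={}&\iota^{-1}\operatorname{cl}\big(\iota(\pi_k(\mathcal P))\;\pi_k(\mathcal C)\big)&&\text{⟅continuity⟆.}\qquad\square
\end{aligned}$$

*Proof of theorem 4.3.* With $q$ from proposition 9.1,

$$\begin{aligned}
&\alpha(\mathsf{Post}(\mathcal P))\\
={}&\alpha(\{P\cdot Z\mid P\in\mathcal P\wedge Z\in\mathcal M\})&&\text{⟅(15)⟆}\\
={}&\alpha(\{P\cdot Z\mid P\in\mathcal D_{\mathcal P}\wedge Z\in\mathcal Z_q\})&&\text{⟅lemmas 4.2(a) and 9.2, proposition 9.1⟆.}
\end{aligned}$$

The last family is definable, and we take it as $\mathcal D$. Lemma 4.2(b) computes $[W]$. □

## 10 A Sound and Complete Proof Rule

Let $\{\!|\mathcal P|\!\}\,\mathtt S\,\{\!|\mathcal Q|\!\}$ mean $\mathsf{Post}(\mathcal P)\subseteq\mathcal Q$, and let $\mathsf{Step}_\beta(\mathcal I)\triangleq\{P\cdot M_\beta\mid P\in\mathcal I\}$. For polynomial hyperproperties $\mathcal P,\mathcal I,\mathcal Q$, consider the rule

$$\frac{\mathcal P\subseteq\mathcal I,\qquad\forall\beta\in B\,.\,\mathsf{Step}_\beta(\mathcal I)\subseteq\mathcal I,\qquad\mathcal I\subseteq\mathcal Q}{\{\!|\mathcal P|\!\}\,\mathtt S\,\{\!|\mathcal Q|\!\}}. \tag{16}$$

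**Theorem 10.1.** *Rule (16) is sound and complete, and its premises are decidable. From $\mathtt S$ and $\mathcal P$ alone, one can compute one $\mathcal I$ that proves every valid polynomial postcondition, of any arity and degree.*

*Proof.* For soundness, induction on $u\in B^*$ gives $P\cdot M_u\in\mathcal I$ for all $P\in\mathcal P$. Then $\mathsf{Post}(\mathcal P)\subseteq\mathcal I$ by (4) and (15).

For completeness, take $\mathcal I=\alpha(\mathsf{Post}(\mathcal P))$, computed by theorem 4.3. The first premise holds since $P\subseteq\mathsf{post}_\varepsilon(P)$, and the third holds by (4). For the second, lemma 9.2 gives $\mathsf{Step}_\beta(\mathcal I)\subseteq\alpha(\mathsf{Step}_\beta(\mathsf{Post}(\mathcal P)))$. This class is contained in $\mathcal I$, because each $\mathsf{post}_w(P)\cdot M_\beta$ lies in some $\mathsf{post}_{w'}(P)$.

Finally, a premise whose right-hand side has arity $k$ only needs to be checked on sets $P$ of at most $k$ states. It is thus a first-order sentence about $\mathbb C$. □

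## 11 Exact Cardinality Analysis

Fix a location $\ell$ and a polynomial map $h$ on $\mathbb C^n$ with rational coefficients. Let $\mathsf{out}(P)\triangleq\{h(x)\mid(\ell,x)\in P\}$. The cardinality abstraction of [1] bounds the number of such outputs from above. The logarithm of this number bounds their min-entropy leakage [23]. We compute the number exactly.

**Theorem 11.1.** *Given an affine program and a polynomial hyperproperty $\mathcal P$,*

*(a) the number $\sup\{|\mathsf{out}(P)|\mid P\in\mathsf{Post}(\mathcal P)\}\in\mathbb N\cup\{\infty\}$ is computable;*

*(b) it is decidable whether there is a $D$ such that, for every $P\in\mathsf{Post}(\mathcal P)$, some nonzero polynomial of degree at most $D$ vanishes on $\mathsf{out}(P)$.*

*Proof.* For fixed $\kappa$, the condition $|\mathsf{out}(P)|\leq\kappa$ is a polynomial hyperproperty: among any $\kappa+1$ states at $\ell$, two have the same output. So is the condition in (b) for fixed $D$. Indeed, if there are $N$ monomials of degree at most $D$, it says that their matrix of values at any $N$ outputs is singular. By (4), each condition holds on $\mathsf{Post}(\mathcal P)$ if and only if it holds on the family $\mathcal D$ of theorem 4.3, which is decidable.

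The sets $\mathsf{out}(P)$, $P\in\mathcal D$, form a definable family, with some degree bound $\delta$. A finite member has at most $\delta$ elements. By proposition 2.2, a member that is not dense satisfies a nontrivial equation of degree at most $\delta$. So it suffices to test $\kappa\leq\delta$ and $D=\delta$. □

**Example 11.2 (Streaming string transducers).** Encode output words in a free monoid of $2\times2$ integer matrices. A copyless register update acts linearly on the monomials that use at most one entry of each register. So a copyless streaming string transducer is an affine program whose events are its input letters. Theorem 11.1(a) therefore contains the decidability of finite valuedness [12, 24], though not the complexity bounds. It extends that result to arbitrary affine updates, with copying and cancellation. ∎

For sets of matrices, boundedness can be read off three threads.

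**Corollary 11.3 Ⓐ.** *The cardinalities $|M_w|$ are bounded if and only if, for all complex idempotents $e,f$, the set $\{x\mid x=exf\wedge(e,x,f)\in V_3\}$ is finite.*

## 12 Quantifier Alternation

Fix a rational initial state $\sigma_0$ and a location $\ell$. Let $O_w\triangleq\{x\mid(\ell,x)\in\mathsf{post}_w(\{\sigma_0\})\}$. The program is *finite-valued* if the cardinalities $|O_w|$ are bounded. This is decidable by theorem 11.1.

A *positive sentence* is built from rational polynomial equations with $\wedge$, $\vee$, $\forall x\in O$, and $\exists x\in O$, in any order.

**Theorem 12.1 Ⓐ.** *Given a finite-valued affine program and a positive sentence $\varphi$, it is decidable whether every $O_w$ satisfies $\varphi$.*

**Example 12.2 (Refinement).** Choose silently between two finite-valued programs, and record the choice in $\mathtt t\in\{0,1\}$. The first program refines the second, for an output variable $\mathtt o$, exactly when every $O_w$ satisfies

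$$\forall x\in O\,.\,\big(x_{\mathtt t}=1\ \vee\ \exists y\in O\,.\,(y_{\mathtt t}=1\wedge y_{\mathtt o}=x_{\mathtt o})\big).$$

So refinement and equivalence of finite-valued affine programs are decidable. ∎

## 13 Limits of Exact Analysis

**Counter example 13.1 (Richer assertions).** Take an instance of Post's correspondence problem whose letters are nonzero digits. Let event $i$ append the $i$-th pair of words to two numerals $\mathtt x,\mathtt y$, which is an affine update. Allow the program to exit after at least one event.

The assertion $\forall\sigma\in O\,.\,\sigma_{\mathtt x}\neq\sigma_{\mathtt y}$ holds for all observations if and only if the instance has no solution. So disequations cannot be allowed, even with one output per observation.

If the events are made silent, then $\exists\sigma\in O\,.\,\sigma_{\mathtt x}=\sigma_{\mathtt y}$ holds if and only if there is a solution. So finite valuedness cannot be dropped from theorem 12.1. ∎

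The programs cannot be enriched in the obvious ways either. With equality tests, the validity of an affine relation is undecidable [20]. With polynomial assignments, the strongest polynomial invariant of arity 1 is not computable [15].

## 14 Related Work

Hypercollecting semantics and the cardinality abstraction come from [1], and subset-closed abstractions are studied in [19]. Our starting point is the search in [8] for abstractions that free complete proofs from the exact semantics. The logics of [2, 9, 10] cover far more programs and assertions than ours. Their completeness theorems leave entailment to an oracle and give no terminating inference procedure.

Strongest invariants of affine programs go back to [17]. They were extended to bounded degree in [20], and to all degrees in [15], building on [11]. We use [15] as a subroutine at each arity. The results of [7, 14] on symmetric ideals show that a sufficient arity exists, but do not detect it in an increasing sequence of ideals.

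Part II borrows several ideas. The analysis of matrix products by ranks and exterior powers is found in [15], and the finiteness problem for matrix semigroups was solved in [16, 18]. The aim of a bounded decomposition is that of factorization forests [22]. Two loops joined by a path on the same word form a classical ambiguity pattern [25], refined for transducers in [12, 24]. The exchange of quantifiers in lemma 7.1 is an instance of the stability of equations [21]. Theorem 12.1 follows the route from finite valuedness to equivalence taken for transducers in [12], with a geometric construction in place of word combinatorics. To our knowledge, the factorization theorem and the resulting computability at all arities are new.

## 15 Conclusion and Future Work

For affine programs, complete reasoning about polynomial hyperproperties does not require the exact semantics. One computable assertion contains every polynomial relation between any number of executions with the same observation. The same analysis decides finite valuedness, a property for which no arity is known in advance.

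The termination proof uses ultrafilters and gives no complexity bound. An explicit bound on the size $q$ in theorem 5.5 is the next problem. We have also considered only finite executions of iterative programs, which leaves open the infinitary component of the semantics of [8] and procedures with observable calls.

## Appendix

*Proof of lemma 2.4.* Suppose that a quantifier-free definition of $Z_t$ uses polynomials $F_1,\dots,F_s$ of degree at most $\Delta\geq1$. Then $Z_t$ is a union of sets of the form $\{x\mid\forall i\,.\,(F_i(t,x)=0\Leftrightarrow i\in I)\}$. The closure of such a set is a union of components of the zero set of the $F_i$, $i\in I$. By proposition 2.2, we can take $\delta=\sum_I\Delta^{|I|}=(1+\Delta)^s$. By the same proposition, $x\in\operatorname{cl}Z_t$ if and only if every polynomial of degree at most $\delta$ that vanishes on $Z_t$ vanishes at $x$. □

*Proof of lemma 2.5.* (a) Let $x\in H_e$ belong to the semigroup, and let $G$ be the intersection of the semigroup with $H_e$. The sets $G\supseteq xG\supseteq x^2G\supseteq\cdots$ are closed in $H_e$, so the chain is stationary. Cancelling gives $xG=G$. Hence $e\in G$, and then $x^{-1}\in G$.

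(b) Put $y=(ege)^{-1}=eye$. Then $e(gyg-g)e=0$. Since $\operatorname{rk}(eg)=\operatorname{rk}(ge)=\operatorname{rk}g$, there are matrices $u,v$ with $ueg=g=gev$. Multiplying by $u$ on the left and by $v$ on the right gives $gyg-g=0$. □

*Proof of lemma 4.2.* (a) Let $\mathcal P=[W]$ have arity $k$ and equations of degree at most $D$. Let $\mathcal D_{\mathcal P}$ consist of those members of $\mathcal P$ that are zero sets of $\binom{N+D}{N}$ polynomials of degree at most $D$. This family is definable, with the coefficients as parameters.

For $P\in\mathcal P$, let $P'\supseteq P$ be the zero set of all polynomials of degree at most $D$ that vanish on $P$. Suppose that an equation of $W$ holds on $P'^{\times i}\times P^{\times(k-i)}$. Fixing all arguments but the $(i+1)$-th shows that it holds on $P'^{\times(i+1)}\times P^{\times(k-i-1)}$. By induction, $P'^{\times k}\subseteq W$, so $P'\in\mathcal D_{\mathcal P}$.

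(b) The inclusion $\alpha(\mathcal D)\subseteq[\pi_k(\mathcal D)]$ is immediate. Conversely, let $X\neq\emptyset$ satisfy $X^{\times k}\subseteq\pi_k(\mathcal D)$. The polynomials of degree at most $\delta$ form a space of dimension $k$. So there are $x_1,\dots,x_k\in X$ such that any such polynomial vanishing at these points vanishes on $X$.

The set $\bigcup_tZ_t^{\times k}$ is constructible. Hence $(x_1,\dots,x_k)$ is a Euclidean limit of tuples taken from sets $Z_{t_j}^{\times k}$. Pass to a subsequence on which the number and the degrees of the components of $\operatorname{cl}Z_{t_j}$ are constant. By proposition 2.3, applied to each component, we may assume that the projective closures of these sets converge to a closed set of degree at most $\delta$.

The affine part $Z$ of this limit contains $x_1,\dots,x_k$. By proposition 2.2, it contains $X$. Every point of $Z$ is a limit of points of the $\operatorname{cl}Z_{t_j}$, so $Z^{\times i}\subseteq\pi_i(\mathcal D)$ for all $i$. Therefore $X\in\alpha(\mathcal D)$. □

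*Proof of corollary 11.3.* If the set in the statement is nonempty, then it is contained in $Y(\{e,f\})$ and so is coherent. If all $|M_w|\leq\kappa$, then every coherent set has at most $\kappa$ elements, by (4).

Conversely, suppose that all these sets are finite. Their cardinalities are bounded by lemma 2.4, so they remain finite over $\Omega$. Each $Y(\{e,f\})$ lies in a union of four of them. So every simple matrix has a representative with finitely many values. If there are words with $|M_{w_j}|\geq j$, then $M[0,\nu]$ is infinite. We can then choose $U$ such that $\theta[0,\nu]$ avoids any given finite set for almost all $\theta$. This contradicts proposition 8.1. □

*Proof of theorem 12.1.* We construct a deterministic program that stores $O_w$. Compute a bound $\kappa$ on the $|O_w|$ by theorem 11.1, and use the notation of sect. 9.2. Let $\mathrm{pr}$ be the projection onto block $\ell$, and let

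$$N\triangleq\{v\mid\forall u\in B^*\,.\,\forall x\in M_u\,.\,\mathrm{pr}(vx)=0\}.$$

This is the largest invariant subspace of $\ker\mathrm{pr}$, so it is rational and computable. Let $Q_u$ be the image of $\iota(\sigma_0)M_u$ in $\mathbb C^d/N$.

The space $N$ is the common kernel of at most $d$ maps $v\mapsto\mathrm{pr}(vx_i)$, with $x_i\in M_{u_i}$. On $\iota(\sigma_0)M_u$, the $i$-th map takes values in $\{0\}\cup(\{1\}\times O_w)$, where $w$ is $uu_i$ with $\tau$ erased. So $|Q_u|\leq K\triangleq(\kappa+1)^d$.

The sets $Q_{u\tau^j}$ increase with $j$ and are stationary once two consecutive ones agree, hence from $j=K$ on. For $w=o_1\cdots o_s$, put $Q(w)\triangleq Q_{\tau^Ko_1\tau^K\cdots o_s\tau^K}$. Then $O_w=\{x\mid(1,x)\in\mathrm{pr}\,Q(w)\}$.

By proposition 2.1, compute $C\triangleq\operatorname{cl}\bigcup_wQ(w)^{\times K}$, and decompose it into components $C_i$ irreducible over $\mathbb Q$. For $o\in A$, let the linear map $g_o$ send a $K$-tuple to the list of all products of its entries with the matrices of $M_{o\tau^K}$. This list has at most $K$ distinct entries on a dense subset of $C$, hence on all of $C$.

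That condition defines a finite union of rational subspaces, one for each partition of the list into at most $K$ classes of equal entries. By irreducibility, a single partition is valid on the whole of $C_i$, and it can be found by testing. Keeping one entry from each class, with repetitions to reach length $K$, gives a linear map $g_{i,o}$. It sends $Q(w)^{\times K}$ into $Q(wo)^{\times K}$, hence $C$ into $C$, and therefore $C_i$ into some component $C_j$.

Take the deterministic program with one such edge $(i,o,g_{i,o},j)$ for each $i$ and $o$. Start it on a tuple listing $Q(\varepsilon)$, at a component containing that tuple. By induction, its state after $w$ lists $Q(w)$.

The first coordinate of $\mathrm{pr}$ of each entry is a flag equal to 0 or 1. In $\varphi$, replace each existential quantifier by a disjunction over the entries, adding the conjunct "flag $=1$". Replace each universal quantifier by a conjunction over the entries, adding the disjunct "flag $=0$". The result is a closed condition on the tuple. It holds in all reachable states if and only if it holds on their closure, which is computable by proposition 2.1. □
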